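\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[On the existence of backprojection formulas]{On the existence of backprojection formulas for the spherical means Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M f(x,r)$ be the mean of a function $f$ over the sphere of radius $r$ with center $x$ on the boundary $\Gamma$ of a domain $\Omega\subset\R^n$. Agranovsky and Kunyansky proved that, among smooth bounded convex domains, the universal backprojection formula inverts $\M$ only for ellipsoids. We extend this from one formula to all formulas of backprojection type, with arbitrary weights and any number of derivatives. Namely, suppose that for a single point $x_0\in\Omega$ the value $f(x_0)$ depends continuously on the spherical means and their Hilbert transforms in $r^2$, restricted to spheres passing arbitrarily close to $x_0$. If $\Gamma$ is compact, connected and Lipschitz, then it is an ellipsoid. Convexity is not assumed. We also find all unbounded convex domains for which the universal backprojection formula is exact.
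\end{abstract}
\maketitle

\emph{Keywords:} spherical means, filtered backprojection, thermoacoustic tomography, interior problem, ellipsoids

\section{Introduction}

\subsection{Formulation of the problem and the main results}

The spherical means of a function $f\in C_c^\infty(\R^n)$, $n\ge2$, are
\[
\M f(x,r)=\frac1{|\Sph|}\int_{\Sph}f(x+r\omega)\,d\omega,\qquad r>0.
\]
In thermo- and photoacoustic tomography they are measured for centers $x$ on the boundary $\Gamma$ of a domain $\Omega\supset\supp f$, and $f$ has to be found. Inversion formulas in even dimensions involve the function
\[
\tM f(x,r)=\mathrm{p.v.}\int_0^\infty\frac{\tau^{n-1}\M f(x,\tau)}{\tau^2-r^2}\,d\tau,
\]
which is, up to a constant factor, the Hilbert transform of $r^{n-2}\M f$ in the variable $r^2$.

The best known inversion formula is the \emph{universal backprojection formula}
\begin{equation}\label{E:UBP}
f(x_0)=\gamma_n\int_\Gamma\nu_x\cdot(x-x_0)\,[\mathcal D_r^{n-1}g](x,|x-x_0|)\,dS(x).
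\end{equation}
Here $g=r^{n-2}\M f$ for odd $n$ and $g=\tM f$ for even $n$, $\mathcal D_r=(2r)^{-1}\partial_r$, $\nu_x$ is the outer unit normal, and $\gamma_n$ depends only on $n$. If $\Gamma$ is an ellipsoid, \eqref{E:UBP} holds for all $x_0\in\Omega$ and $f\in C_c^\infty(\Omega)$ \cite{XW,Kun07,Nat,Hal}. For spheres and ellipsoids there are also inequivalent formulas, with other weights and other combinations of derivatives \cite{FPR,FHR,Pal12,Sal}.

Agranovsky and Kunyansky \cite{AK} proved that if $\Omega$ is bounded and convex, $\Gamma\in C^\infty$, and \eqref{E:UBP} holds for all $x_0$ and all $f$, then $\Gamma$ is an ellipsoid. They asked for which surfaces the other formulas hold. The broader question, whether some explicit formula exists for a general surface, is raised in \cite{Ng} and \cite{AK}. We answer both questions for closed connected surfaces, within the following class of formulas.

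For $x_0\in\Omega$ and $0<\eps<\dist(x_0,\Gamma)$ let
\[
Z_\eps=\{(x,r):\ x\in\Gamma,\ |r-|x-x_0||\le\eps\}
\]
be the set of spheres centered on $\Gamma$ that pass within distance $\eps$ of $x_0$. An \emph{$\eps$-local formula at $x_0$} is an identity
\begin{equation}\label{E:local}
f(x_0)=\langle W,\M f\rangle+\langle\widetilde W,\tM f\rangle,
\end{equation}
where each of the functionals $W,\widetilde W$ has the form $g\mapsto\sum_{j=0}^m\int\partial_r^jg\,d\mu_j$, with some $m$ and some finite complex measures $\mu_j$ on $Z_\eps$. If $\Gamma\in C^\infty$, we also allow tangential derivatives: $W$ and $\widetilde W$ may then be any distributions on the manifold $\Gamma\times(0,\infty)$ supported in $Z_\eps$. Note that only the backprojection is required to be local; the filtered data $\tM f$ involve all radii.

Formula \eqref{E:UBP} is $\eps$-local for every $\eps$. So is any formula that applies differential operators in $r$ to $\M f$ and $\tM f$, integrates over the spheres through $x_0$ with a smooth weight, and then differentiates in $x_0$. The formulas of \cite{FPR,FHR,Pal12,Sal} can be written in this way.

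\begin{theorem}\label{T:Main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary $\Gamma$, and let $B\subset\Omega$ be an open ball with center $x_0$. If $\Gamma$ is not an ellipsoid, then there is $\eps>0$ such that no $\eps$-local formula at $x_0$ holds for all $f\in C_c^\infty(B)$.

If one requires $\widetilde W=0$ when $n$ is even, or $W=0$ when $n$ is odd, then the same conclusion holds for ellipsoids too.
\end{theorem}

Every bounded convex domain is Lipschitz and has connected boundary, so Theorem \ref{T:Main} contains the theorem of \cite{AK}.

By the Hahn--Banach and Riesz theorems, the result can be stated without reference to formulas. If $\Gamma$ is not an ellipsoid, there are $\eps>0$ and $f_j\in C_c^\infty(B)$ such that $f_j(x_0)=1$, while $\M f_j$, $\tM f_j$ and all their derivatives in $r$ tend to zero uniformly on $Z_\eps$. For the spherical means alone we obtain a criterion: \emph{$f(x_0)$ depends continuously, in this sense, on $\M f|_{Z_\eps}$ for every $\eps>0$ if and only if $n$ is odd and $\Gamma$ is an ellipsoid.}

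Our second result concerns unbounded surfaces, which were left open in \cite{AK}.

\begin{theorem}\label{T:unbounded}
Let $\Omega\ne\R^n$ be an arbitrary convex domain, bounded or not, and let $B\subset\Omega$ be an open ball with center $x_0$. Formula \eqref{E:UBP} holds at $x_0$ for all $f\in C_c^\infty(B)$ if and only if $\Omega=\{P<0\}$ for a convex polynomial $P$ of degree exactly two.
\end{theorem}

The boundaries of these domains are the ellipsoids, the elliptic paraboloids and the cylinders over them, including pairs of parallel hyperplanes. The ``if'' part is due to Haltmeier and Pereverzyev \cite{HP}.

\subsection{Earlier work and the method}

The proof in \cite{AK} starts from an explicit expression \cite{Nat,Hal} for the error in \eqref{E:UBP}. The error vanishes when the volume of the hyperplane sections of $\Omega$, or its Hilbert transform, is a polynomial of degree less than $n$ in the distance to the origin. Polynomials of arbitrary degree are treated in \cite{KMY} for odd $n$ and in \cite{AKRY} for even $n$. Boman \cite{Bo} proved that if the Radon transform of a nonzero compactly supported distribution is supported on the tangent planes of a convex body, then the body is an ellipsoid. In the plane, H\"agg \cite{Ha} recently showed that if such a transform of a nonzero function is supported between the tangent lines of two nested convex sets, then an ellipse lies between these sets.

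All these results concern integrals over hyperplanes. An inversion with center $x_0$ turns the spheres through $x_0$ into hyperplanes, but not the other spheres of $Z_\eps$. Consequently \eqref{E:local} leads only to a perturbation, of infinite order, of the classical moment conditions. We control this perturbation by an approximation theorem with an exponential rate in a complex neighborhood of $\Gamma$.

Several ingredients are borrowed. Lemma \ref{L:plane} uses the function algebra and the passage to a positive measure found in \cite{Ha}, together with a determinant argument of the kind used in \cite{Bo}. Lemma \ref{L:convex} follows the microlocal approach to support theorems of Boman and Quinto \cite{BQ}. Dirichlet eigenfunctions were used for spherical means in \cite{ABK}. The expansion in Section \ref{S:unbounded} is a pointwise version of Nguyen's symbol calculation \cite{Ng}, and ellipsoids are recognized from powers of the Minkowski functional in \cite{KMY}.

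Section \ref{S:prelim} introduces the error kernel of a local formula and derives the moment conditions. The two theorems are proved in Sections \ref{S:main} and \ref{S:unbounded}. Section \ref{S:remarks} discusses the hypotheses.

\section{Preliminaries}\label{S:prelim}

\subsection{The error kernel}

In this section and the next, $\Omega$ is a bounded Lipschitz domain with connected boundary. By the Jordan--Brouwer theorem, $\R^n\setminus\overline\Omega$ is connected. After shrinking $B$, translating and dilating, we may assume that
\[
x_0=0,\qquad B=\{|y|<1\},\qquad 2\le|x|\le R\ \text{ on }\Gamma .
\]
We replace $r$ by the variable $s=r^2-|x|^2$. Each set $\Gamma\times\{|s|\le\eps\}$ contains some $Z_{\eps'}$, so we may redefine $Z_\eps=\Gamma\times\{|s|\le\eps\}$. We always take $\eps\le1/16$.

Put
\[
\mathcal C^\pm f(x,s)=\int\frac{f(y)\,dy}{|y|^2-2x\cdot y-s\pm i0}
=|\Sph|\Big(\tM f\mp\frac{\pi i}2\,r^{n-2}\M f\Big)(x,r).
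\]
The right side of \eqref{E:local} equals $\langle U^+,\mathcal C^+f\rangle-\langle U^-,\mathcal C^-f\rangle$, where $U^\pm$ are functionals of the same kind as $W$ and $\widetilde W$. We view them as distributions on $\R^{n+1}$ supported in $Z_\eps$. If $\widetilde W=0$ then $U^+=U^-$, and if $W=0$ then $U^+=-U^-$.

The \emph{error kernel} is the tempered distribution $\Phi$ on all of $\R^n$ given by
\[
\langle\Phi,f\rangle=\langle U^+,\mathcal C^+f\rangle-\langle U^-,\mathcal C^-f\rangle-f(0).
\]
The formula holds on $C_c^\infty(B)$ exactly when $\Phi=0$ in $B$. We will show that, for a non-ellipsoidal $\Gamma$ and small $\eps$, this forces $\Phi=0$ everywhere. That is impossible by the first lemma below.

\subsection{Two lemmas on the support of the error kernel}

\begin{lemma}\label{L:nonzero}
The distribution $\Phi$ is not identically zero on $\R^n$.
\end{lemma}

\begin{proof}
The Fourier transform of $(|y|^2-1\pm i0)^{-1}$ is radial and solves the Helmholtz equation away from the origin, so there it is a smooth function $e_\pm(|\xi|)$. For $\lambda>0$ define
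\[
\langle\mu_\lambda,\psi\rangle=\langle U^+,\psi(x)r^{n-2}e_+(\lambda r)\rangle-\langle U^-,\psi(x)r^{n-2}e_-(\lambda r)\rangle .
\]
This is a measure on $\Gamma$ or, in the smooth case, a distribution on the manifold $\Gamma$. If $\hat f\in C_c^\infty(\R^n\setminus0)$, then
\[
\langle\Phi,f\rangle=(2\pi)^{-n}\int\hat f(\xi)\big(\langle\mu_{|\xi|},e^{ix\cdot\xi}\rangle-1\big)\,d\xi ,
\]
and the factor in parentheses is continuous for $\xi\neq0$.

Suppose that $\Phi=0$. Then for every $\lambda>0$ the Fourier transform of $\mu_\lambda-\delta_0$ vanishes on the sphere $|\xi|=\lambda$. Hence the outgoing solution $v$ of $(\Delta+\lambda^2)v=\mu_\lambda-\delta_0$ has zero far field. By Rellich's lemma and analyticity, $v=0$ in the connected set $\R^n\setminus\overline\Omega$.

Let $\lambda^2$ be the first Dirichlet eigenvalue of $\Omega$, with eigenfunction $\varphi>0$. If $\Gamma\in C^\infty$, extend $\varphi$ smoothly to $\R^n$. Then $(\Delta+\lambda^2)\varphi$ vanishes to infinite order on $\supp v$, and \cite[Theorem 2.3.3]{Ho} gives the contradiction
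\[
-\varphi(0)=\langle\mu_\lambda-\delta_0,\varphi\rangle=\langle v,(\Delta+\lambda^2)\varphi\rangle=0 .
\]

In the Lipschitz case $\mu_\lambda$ is a measure, so $v\in W^{1,1}(\R^n)$, and the extension of $\varphi$ by zero is continuous. Since $\Gamma$ is locally a graph, there are finitely many $\chi_j\in C_c^\infty(\R^n)$ with $\sum\chi_j=1$ near $\overline\Omega$, and vectors $d_j$, such that $(\overline\Omega+\eta d_j)\cap\supp\chi_j\subset\Omega$ for small $\eta>0$. The functions $\varphi_\eta(x)=\sum(\chi_j\varphi)(x+\eta d_j)$ are smooth near $\overline\Omega$ and converge uniformly to $\varphi$ as $\eta\to0$. In $\Omega$ we have $(\Delta+\lambda^2)(\chi_j\varphi)=2\operatorname{div}(\varphi\nabla\chi_j)-\varphi\Delta\chi_j$. Therefore
\[
\langle\mu_\lambda-\delta_0,\varphi_\eta\rangle=-\sum_j\int\big[2\nabla v(x)\cdot(\varphi\nabla\chi_j)(x+\eta d_j)+v(x)(\varphi\Delta\chi_j)(x+\eta d_j)\big]dx .
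\]
The left side tends to $-\varphi(0)$. The right side tends to $0$, because $\sum\chi_j=1$ near $\overline\Omega$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{L:convex}
If for every $\eps>0$ some $\eps$-local formula holds on $C_c^\infty(B)$, then $\Omega$ is convex.
\end{lemma}

\begin{proof}
We use two facts about the analytic wave front set. First, if a ball has no points of $\supp\Phi$ in its interior and has a point $y\in\supp\Phi$ on its boundary, then the normal to the ball at $y$ belongs to $WF_A(\Phi)$ \cite[Theorem 8.5.6]{Ho}. Second, if $(y,\xi)\in WF_A(\Phi)$ and $y\ne0$, then for some $(x,s)\in Z_\eps$
\begin{equation}\label{E:WF}
|y|^2-2x\cdot y=s,\qquad \xi\parallel x-y .
\end{equation}
Indeed, the kernel of $\mathcal C^\pm$ is the pullback of $(\zeta\pm i0)^{-1}$ by $\zeta=|y|^2-2x\cdot y-s$. For $r>0$, neither $d_y\zeta=2(y-x)$ nor $d_{x,s}\zeta$ vanishes on $\{\zeta=0\}$. So \eqref{E:WF} follows from the rules for pullbacks and kernels \cite[Theorems 8.5.1 and 8.5.5]{Ho}.

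Fix a formula. The set $\Sigma=\supp\Phi$ is nonempty by Lemma \ref{L:nonzero} and lies in $\{|y|\ge1\}$. Consider
\[
D=\{z:\ |z|\le\dist(z,\Sigma)\}=\{z:\ 2z\cdot y\le|y|^2\text{ for all }y\in\Sigma\}.
\]
This closed convex set contains $\{|z|\le1/2\}$ and is not all of $\R^n$. Let $z\in\partial D$. Then $\dist(z,\Sigma)=|z|=|z-y|$ for some $y\in\Sigma$, and so $(y,z-y)\in WF_A(\Phi)$. By \eqref{E:WF} there is $(x,s)\in Z_\eps$ with $x=z+\tau(z-y)$ and
\[
s=|y|^2-2x\cdot y=\tau|y|^2 ,
\]
where we used $2z\cdot y=|y|^2$. Thus $|\tau|\le\eps$ and $|x-z|\le\eps|z|$. It follows that $|z|\le2R$ and $\dist(z,\Gamma)\le2R\eps$. The connected set $\{|z|>2R\}$ misses $\partial D$, and its convex hull is $\R^n$, so it misses $D$.

Now let $\eps\to0$. Blaschke's selection theorem gives a convex body $D_0$ with $0$ in its interior and $\partial D_0\subset\Gamma$. The connected sets $\Omega$ and $\R^n\setminus\overline\Omega$ miss $\partial D_0$. The first therefore lies inside $D_0$ and the second outside. Hence $\overline\Omega=D_0$, and $\Omega=\operatorname{int}\overline\Omega$ is convex.
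\end{proof}

\subsection{The moment conditions}

Write $x=\rho\theta$ with $\rho=|x|$. The letter $Y$ denotes a spherical harmonic, and $l$ is its degree. All congruences of integers are modulo $2$, and $(\beta)_j=\beta(\beta+1)\cdots(\beta+j-1)$. For $\operatorname{Re}\beta\ge1$ define
\begin{equation}\label{E:H}
H_{Y,\beta}(x,s)=\sum_{j=0}^\infty\frac{(-s/4)^j}{j!\,(\beta)_j}\,\Delta^j\big(Y(\theta)\rho^{-\beta}\big)
=Y(\theta)\rho^{-\beta}\sum_{j=0}^\infty a_j\Big(\frac s{\rho^2}\Big)^j .
\end{equation}
Since $\Delta(Y\rho^{-\beta})=(\beta+l)(\beta-l-n+2)Y\rho^{-\beta-2}$, we have
\[
a_j=\frac{(-1)^j}{j!\,(\beta)_j}\Big(\frac{\beta+l}2\Big)_j\Big(\frac{\beta-l-n+2}2\Big)_j .
\]
The inequalities $|(\beta)_j|\ge2^{-j}(|\beta|)_j$ and $(|\beta|+l)_j/(|\beta|)_j\le\binom{l+j}j\le2^{l+j}$ give $|a_j|\le2^l4^j(|\beta|+l+n)_j/j!$. By the binomial series,
\begin{equation}\label{E:aj}
\sum_{j=0}^\infty|a_j|\,8^{-j}\le2^{|\beta|+2l+n}.
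\end{equation}
In particular, $H_{Y,\beta}$ is smooth in the neighborhood $\{\rho>1,\ |s|<1/8\}$ of $Z_\eps$.

\begin{lemma}\label{L:moments}
Suppose that $\Phi=0$ in $B$, and put $U=U^+-(-1)^nU^-$. Then
\begin{equation}\label{E:mom}
\langle U,H_{Y,n+k}\rangle=0
\end{equation}
whenever $0\le k<l$ and $k\equiv l$. If \eqref{E:mom} holds for all $Y$ and all $k\ge0$ with $k\equiv l$, then $\Phi=0$ in $\R^n$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For non-real $q$ the Funk--Hecke formula gives
\[
F(q,x):=\int_{\Sph}\frac{Y(\omega)\,d\omega}{q-x\cdot\omega}=\frac{Y(\theta)}\rho K\Big(\frac q\rho\Big),\qquad K(z)=\int_{-1}^1\frac{w(\tau)\,d\tau}{z-\tau}.
\]
Here $w(\tau)$ is $(1-\tau^2)^{(n-3)/2}$ times a polynomial of degree $l$ and parity $(-1)^l$. As $w$ is holomorphic in the unit disc, $K$ continues from $\pm\operatorname{Im}z>0$ to the whole disc. The continuations are $K^\pm=\widetilde w\mp\pi iw$, where $\widetilde w$ is the principal value integral and has parity $(-1)^{l+1}$. So if $K^+(z)=\sum c_mz^m$, then $K^-(z)=\sum(-1)^{m+l+1}c_mz^m$.

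The equation $\partial_q^2F=\Delta_xF$ yields
\begin{equation}\label{E:rec}
(m+1)(m+2)\,c_{m+2}\,Y\rho^{-m-3}=c_m\,\Delta(Y\rho^{-m-1}),
\end{equation}
that is, $(m+1)(m+2)c_{m+2}=(m+l+1)(m-l-n+3)c_m$. If $c_0$ or $c_1$ vanishes, then so does the even or the odd part of $K^+$, and this means that $\widetilde w=0$. The kernel of the finite Hilbert transform in $\bigcup_{p>1}L^p(-1,1)$ is spanned by $(1-\tau^2)^{-1/2}$ \cite[Section 4.3]{Tr}. Thus $\widetilde w=0$ only for $n=2$, $l=0$, and in that case $c_0\ne0$. In all cases the recursion shows that
\begin{equation}\label{E:cm}
c_m\ne0\quad\text{unless}\quad m\in\{l+n-1,\ l+n+1,\ l+n+3,\dots\}.
\end{equation}

\emph{Step 2.} For $y=2p\omega$, $\omega\in\Sph$, we have
\[
|y|^2-2x\cdot y-s=4p\,(q-x\cdot\omega),\qquad q=p-\frac s{4p}.
\]
Let $|s|<1/8$, and let $p$ be complex with $|p|>1/4$. Then $\operatorname{Im}q$ has the sign of $\operatorname{Im}p$, so the functions
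\[
\Theta^\pm(p)=\big\langle U^\pm,F\big(p-\tfrac s{4p},x\big)\big\rangle
\]
are holomorphic in $\{|p|>1/4,\ \pm\operatorname{Im}p>0\}$. For real $p>1/4$ we have $\partial_pq>0$. Integration by parts therefore shows that, as $\operatorname{Im}p\to\pm0$, the function $(q-x\cdot\omega)^{-1}$ tends to $(q-x\cdot\omega\pm i0)^{-1}$ as a distribution in $p$, locally uniformly with all derivatives in $(x,s,\omega)$. Hence, for $f(2p\omega)=\psi(p)Y(\omega)$ with $\psi\in C_c^\infty(1/4,\infty)$,
\begin{equation}\label{E:jump}
\langle\Phi,f\rangle=2^{n-2}\int\psi(p)p^{n-2}\big(\Theta^+(p+i0)-\Theta^-(p-i0)\big)\,dp .
\end{equation}

In the annulus $1/4<|p|<1/2$ we have $|p|+|s/(4p)|<1<\rho$. Replacing $K$ by $K^\pm$ thus continues $\Theta^\pm$ holomorphically to the whole annulus. Since $\Phi=0$ in $B$, \eqref{E:jump} shows that the two continuations agree on $(1/4,1/2)$. So they are one function $\Theta$.

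By \eqref{E:rec}, for $m\ge0$ the coefficient of $p^m$ in $\sum_kc_k(p-\frac s{4p})^kY\rho^{-k-1}$ is
\[
\sum_{j\ge0}\binom{m+2j}j\Big(-\frac s4\Big)^jc_{m+2j}\,Y\rho^{-m-2j-1}=c_mH_{Y,m+1}.
\]
Computing the coefficient of $p^m$ in the Laurent series of $\Theta$ in two ways, we find
\begin{equation}\label{E:Laurent}
c_m\langle U^+,H_{Y,m+1}\rangle=(-1)^{m+l+1}c_m\langle U^-,H_{Y,m+1}\rangle .
\end{equation}
Taking $m=n+k-1$ and using \eqref{E:cm} proves the first assertion.

\emph{Step 3.} Put $V=U^++(-1)^nU^-$. By \eqref{E:cm} and \eqref{E:Laurent}, $\langle V,H_{Y,m+1}\rangle=0$ for all $m\ge0$ with $m\equiv l+n$. Under the hypothesis of the second assertion, each of the holomorphic functions
\[
\beta\mapsto\langle U,H_{Y,\beta}\rangle,\qquad\beta\mapsto\langle V,H_{Y,\beta}\rangle
\]
therefore vanishes on an arithmetic progression with step $2$. By \eqref{E:aj} and the Cauchy inequalities, both are $O(|\beta|^M2^{|\beta|})$ in $\operatorname{Re}\beta\ge1$, where $M$ bounds the orders of $U^\pm$. Carlson's theorem says that a function holomorphic and of exponential type less than $\pi$ in $\operatorname{Re}z\ge0$ is zero if it vanishes at $z=0,1,2,\dots$. Since $2\log2<\pi$, both functions vanish identically.

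Thus $\langle U^+,H_{Y,m+1}\rangle=0$ for all $m\ge0$, and the Laurent series of $\Theta$ contains only negative powers. So $\Theta$ extends holomorphically to $|p|>1/4$, and the extension coincides with $\Theta^+$ and $\Theta^-$ on their domains. Then \eqref{E:jump} vanishes for all $\psi$ and $Y$. Hence $\Phi=0$ for $|y|>1/2$, and therefore everywhere.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:main}

If $n$ is even and $\widetilde W=0$, or if $n$ is odd and $W=0$, then $U=0$. Lemmas \ref{L:moments} and \ref{L:nonzero} then show that $\Phi$ cannot vanish in $B$. This proves the second statement of the theorem.

For the first statement, Lemma \ref{L:convex} allows us to assume that $\Omega$ is convex and not an ellipsoid. It remains to prove that, for small $\eps$, the conditions \eqref{E:mom} with $k<l$ imply those with $k\ge l$.

\subsection{A plane section}

Let $h$ be the Minkowski functional of $\Omega$, so that $\Gamma$ has the equation $1/\rho=h(\theta)$. Put
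\[
\sigma_1(x)=h(x)-h(-x),\qquad\sigma_2(x)=h(x)h(-x).
\]
Since $1-\sigma_1-\sigma_2=(1-h(x))(1+h(-x))$, we have
\begin{equation}\label{E:quadric}
\Omega=\{\sigma_1+\sigma_2<1\}.
\end{equation}
If $\sigma_1$ were linear and $\sigma_2$ were a quadratic form, $\Gamma$ would be an ellipsoid. For continuous functions these two properties are equivalent to additivity and to the parallelogram law, each of which involves only two vectors. So one of them fails on some two-dimensional subspace $\Pi$. Let $e(\alpha)=e_1\cos\alpha+e_2\sin\alpha$ be the unit circle of $\Pi$.

Let $\mathcal Q$ be the complex linear span of the functions $e^{im\alpha}t^k$ with $0\le k<m$ and $k\equiv m$. It is closed under multiplication.

\begin{lemma}\label{L:plane}
There is $Q\in\mathcal Q$ such that $|1-Q(\alpha,h(e(\alpha)))|<1$ for all $\alpha$.
\end{lemma}

\begin{proof}
It suffices to find $Q\in\mathcal Q$ with $\operatorname{Re}Q(\alpha,h(e(\alpha)))>0$ for all $\alpha$ and multiply it by a small positive number. Suppose there is none. By the Hahn--Banach theorem there is then a probability measure $\mu$ on the circle with
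\[
\int e^{im\alpha}h^k\,d\mu=0,\qquad0\le k<m,\quad k\equiv m .
\]
Let $\mu^*$ be the image of $\mu$ under $\alpha\mapsto\alpha+\pi$, and put $h_+(x)=h(x)$, $h_-(x)=-h(-x)$. The Fourier coefficients of the real measure $h_+^k\mu+h_-^k\mu^*$ are $(1+(-1)^{k+m})\int e^{im\alpha}h^kd\mu$. They vanish unless $|m|\le k$ and $m\equiv k$. So this measure is $M_k(e(\alpha))\,d\alpha/\pi$, where $M_k$ is a real homogeneous polynomial of degree $k$ on $\Pi$, and $M_0=1$. In particular $\mu=a\,d\alpha/\pi$ and $\mu^*=(1-a)\,d\alpha/\pi$ for a function $0\le a\le1$. Extending $a$ to be constant on rays, we get
\[
M_k=a\,h_+^k+(1-a)\,h_-^k\quad\text{a.e. on }\Pi .
\]
On the circle $M_2\ge\min h^2>0$, while the linear form $M_1$ has a zero. Hence the polynomial $M_2-M_1^2$ is not zero.

Let $\ell$ be a linear form on $\Pi$. By the binomial formula, each function $M_k^\ell=a(h_+-\ell)^k+(1-a)(h_--\ell)^k$ agrees a.e.\ with a polynomial. Moreover,
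\[
M_k^\ell M_{k+2}^\ell-(M_{k+1}^\ell)^2=(M_2-M_1^2)\,g_\ell^k,\qquad g_\ell=(h_+-\ell)(h_--\ell)=\ell^2-\ell\sigma_1-\sigma_2 .
\]
Thus $g_\ell$ is a rational function whose powers have a common denominator. By unique factorization it is a polynomial, and by homogeneity it is a quadratic form. Taking $\ell=0$, we see that $\sigma_2$ is a quadratic form on $\Pi$. Then so is $\ell\sigma_1$ for every $\ell$, and two independent choices of $\ell$ show that $\sigma_1$ is linear on $\Pi$. This contradicts the choice of $\Pi$.
\end{proof}

\subsection{Approximation in a complex neighborhood of $\Gamma$}

Let $\mathcal P$ be the linear span of the functions $Y(\theta)t^k$ with $k\ge0$ and $k\equiv l$. Let $\mathcal P_0$ be the span of those with $k<l$. For $\phi\in\mathcal P$ let $\deg\phi$ be the largest $k$ or $l$ occurring in $\phi$, and put
\[
\|\phi\|=\max_{\theta\in\Sph,\ t\in\mathbb C,\ |t|=1}|\phi(\theta,t)|,\qquad\phi^*(x)=\rho^{-n}\phi(x/\rho,1/\rho).
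\]
Let $\Gamma_\delta$ be the $\delta$-neighborhood of $\Gamma$ in $\mathbb C^n$. We take $\delta$ so small that $\rho=(x\cdot x)^{1/2}$ is holomorphic and $|\rho|>1$ in $\Gamma_\delta$. Then every $\phi^*$ is holomorphic there.

\begin{lemma}\label{L:approx}
There are $\delta>0$, $0<\kappa<1$ and $C_0\ge1$, depending only on $\Gamma$, with the following property. For every $\phi=Y(\theta)t^k\in\mathcal P$ and all sufficiently large $N$ there is $\phi_N\in\phi+\mathcal P_0$ such that
\[
\deg\phi_N\le C_0N,\qquad\|\phi_N\|\le C_0^N,\qquad\sup_{\Gamma_\delta}|\phi_N^*|\le\kappa^N .
\]
\end{lemma}

\begin{proof}
Take $Q$ from Lemma \ref{L:plane}. For $O\in SO(n)$ and a positive integer $b$ consider
\[
G(x,\alpha,O)=\Big|\frac{1+\theta\cdot Oe(\alpha)}2\Big|^b\,\big|1-Q(\alpha,1/\rho)\big|,\qquad\theta=x/\rho .
\]
Let $O=I$ and $x\in\Gamma$. The first factor is at most $1$. It equals $1$ only if $\theta=e(\alpha)$, and then the second factor is less than $1$. By compactness we can fix $b$ so that $G(x,\alpha,I)<1$ for all $x\in\Gamma$ and all $\alpha$. By continuity there are $\delta>0$, $\kappa_0<1$ and a neighborhood $\mathcal O$ of $I$ such that
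\begin{equation}\label{E:G}
G(x,\alpha,O)\le\kappa_0\qquad(x\in\Gamma_\delta,\ \alpha\in\R,\ O\in\mathcal O).
\end{equation}

Let $w_N(\tau)=A_N((1+\tau)/2)^{bN}$, where $A_N=O(N^{(n-1)/2})$ is chosen so that $\int_{\Sph}w_N(\theta\cdot\omega)\,d\theta=1$. For a function $S(\alpha,t)$ put
\[
\mathcal B_{N,O}S(\theta,t)=\int_0^{2\pi}w_N(\theta\cdot Oe(\alpha))\,S(\alpha,t)\,d\alpha .
\]
Then $\mathcal B_{N,O}(e^{im\alpha}t^k)=X(\theta)t^k$, where $X$ is a polynomial of degree at most $bN$. By the Funk--Hecke formula,
\begin{equation}\label{E:FH}
\int_{\Sph}XY\,d\theta=\lambda_{N,l}\,\Lambda_{O,m}(Y),\qquad\Lambda_{O,m}(Y):=\int_0^{2\pi}Y(Oe(\alpha))e^{im\alpha}d\alpha .
\end{equation}
Here $\lambda_{N,l}\to1$ as $N\to\infty$ for each $l$, because $w_N$ is an approximate identity. Also $\Lambda_{O,m}(Y)=0$ unless $l\ge|m|$ and $l\equiv m$. Therefore $\mathcal B_{N,O}(e^{im\alpha}t^k)\in\mathcal P$ when $m\equiv k$, and $\mathcal B_{N,O}\mathcal Q\subset\mathcal P_0$.

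Now fix $k$. For $|m|\le k$ with $m\equiv k$ put
\[
S_{N,m}=e^{im\alpha}t^k\,(1-Q)^N\sum_{j=0}^k\binom{N+j-1}jQ^j .
\]
The sum is a Taylor polynomial of $(1-Q)^{-N}$. Hence $S_{N,m}-e^{im\alpha}t^k$ is a linear combination of the functions $e^{im\alpha}t^kQ^j$ with $j>k$. In each of their monomials the frequency exceeds the power of $t$ by an even number that is at least $m-k+2(k+1)\ge2$. So $S_{N,m}-e^{im\alpha}t^k\in\mathcal Q$, and
\begin{equation}\label{E:cong}
\mathcal B_{N,O}S_{N,m}-\mathcal B_{N,O}(e^{im\alpha}t^k)\in\mathcal P_0 .
\end{equation}
Let $\psi=\mathcal B_{N,O}S_{N,m}$ with $O\in\mathcal O$. The definitions and \eqref{E:G} give
\begin{equation}\label{E:bounds}
\begin{gathered}
\deg\psi\le bN+k+(N+k)\deg_tQ,\\
\|\psi\|\le CN^{k+n}\max_{\alpha,\,|t|=1}|1-Q|^N,\qquad\sup_{\Gamma_\delta}|\psi^*|\le CN^{k+n}\kappa_0^N,
\end{gathered}
\end{equation}
with $C$ independent of $N$.

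Let $\mathcal E_k$ be the span of the harmonics of degrees $l\le k$, $l\equiv k$. The class of $X(\theta)t^k\in\mathcal P$ modulo $\mathcal P_0$ is determined by the functional $P\mapsto\int XP\,d\theta$ on $\mathcal E_k$. The functionals $\Lambda_{O,m}$ with $O\in\mathcal O$, $|m|\le k$, $m\equiv k$ span the dual of $\mathcal E_k$. Indeed, a polynomial $P\in\mathcal E_k$ annihilated by all of them vanishes on all the circles $Oe(\cdot)$, hence on an open subset of the sphere, hence identically.

Choose a basis $\Lambda_{O_j,m_j}$ among these functionals. By \eqref{E:FH}, the functionals corresponding to $\mathcal B_{N,O_j}(e^{im_j\alpha}t^k)$ converge to this basis as $N\to\infty$. In view of \eqref{E:cong}, for large $N$ there are coefficients $u_{N,j}$, bounded in $N$, such that
\[
\phi_N:=\sum_ju_{N,j}\,\mathcal B_{N,O_j}S_{N,m_j}\in\phi+\mathcal P_0 .
\]
By \eqref{E:bounds}, the lemma holds with any $\kappa\in(\kappa_0,1)$ and with $C_0=1+b+\deg_tQ+\max_{\alpha,\,|t|=1}|1-Q|$. These constants do not depend on $\phi$.
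\end{proof}

\subsection{End of the proof}

Suppose that an $\eps$-local formula holds on $C_c^\infty(B)$, and let $U$ be as in Lemma \ref{L:moments}. For $J\ge1$ define a linear functional $L_J$ on $\mathcal P$ by
\[
L_J(Yt^k)=\frac{(\beta)_J}{J!}\,\langle U,H_{Y,\beta}\rangle,\qquad\beta=n+k .
\]
Note that $1\le(\beta)_J/J!\le2^{\beta+J}$. By Lemma \ref{L:moments}, $L_J$ vanishes on $\mathcal P_0$. We claim that for all $\phi\in\mathcal P$
\begin{equation}\label{E:key}
|L_J\phi|\le C\Big(A^J\sup_{\Gamma_\delta}|\phi^*|+(16\eps)^J\,17^{\deg\phi}\,\|\phi\|\Big).
\end{equation}
Here $A$ depends only on $n$, $R$ and $\delta$. The constant $C$ may also depend on $U$ and $\eps$, but not on $J$ or $\phi$.

To prove this, split the series \eqref{E:H} at $j=J$. For $j\le J$ the factor $(\beta)_J$ cancels the denominator $(\beta)_j$. Since $x\cdot\nabla(Y\rho^{-\beta})=-\beta Y\rho^{-\beta}$, these terms contribute $\langle U,T_J\phi^*\rangle$ to $L_J\phi$, where $T_J$ is the differential operator
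\[
T_J=\sum_{j=0}^J\frac{(-s/4)^j}{j!\,J!}\,\Delta^j\prod_{m=j}^{J-1}(m-x\cdot\nabla).
\]
The operator in the $j$-th term is a sum of $n^j$ products of $J+j\le2J$ first order factors. Apply the Cauchy inequalities to each factor, shrinking the neighborhood of $\Gamma$ by $\delta/(4J)$ each time. Each factor multiplies the supremum by at most $C_1J$, where $C_1=C_1(n,R,\delta)$. Hence on $\Gamma_{\delta/2}\times\{s\in\mathbb C:|s|<1\}$
\[
|T_J\phi^*|\le\sum_{j=0}^J\frac{n^j(C_1J)^{J+j}}{j!\,J!}\,\sup_{\Gamma_\delta}|\phi^*|\le A^J\sup_{\Gamma_\delta}|\phi^*|,\qquad A=C_1e^{1+nC_1}.
\]
The function $T_J\phi^*$ is holomorphic on this fixed neighborhood of $\supp U$, and $U$ has finite order. This gives the first term in \eqref{E:key}.

For the remaining terms, let $d=\deg\phi$ and write $\phi$ as a sum of at most $(d+1)^2$ components $Yt^k$. By \eqref{E:aj}, for complex $z$ with $|z|\le\eps$,
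\[
\frac{(\beta)_J}{J!}\Big|\sum_{j>J}a_jz^j\Big|\le2^{\beta+J}(8\eps)^J2^{\beta+2l+n}\le8^n\,16^{d}\,(16\eps)^J .
\]
On $\supp U$ we have $|s|/\rho^2\le\eps/4$. So the derivatives in $z$ up to the order of $U$ obey the same bound near $z=s/\rho^2$, with an extra factor independent of $J$ and $d$. The derivatives of $Y\rho^{-\beta}$ up to that order are bounded near $\Gamma$ by $\|\phi\|$ times a fixed polynomial in $d$, by the standard estimates for spherical harmonics. All polynomial factors are absorbed by replacing $16^d$ with $C\,17^d$. This proves \eqref{E:key}.

Now choose a positive integer $N_0$ with $A\kappa^{N_0}<1$, and then $\eps>0$ with
\[
16\eps\,(17^{C_0}C_0)^{N_0}<1 .
\]
Both choices depend only on $\Gamma$. Let $\phi=Yt^k\in\mathcal P$, and apply Lemma \ref{L:approx} with $N=N_0J$. For large $J$, \eqref{E:key} gives
\[
|\langle U,H_{Y,n+k}\rangle|\le|L_J\phi|=|L_J\phi_N|\le C\big(A\kappa^{N_0}\big)^J+C\big(16\eps\,(17^{C_0}C_0)^{N_0}\big)^J .
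\]
Letting $J\to\infty$, we obtain \eqref{E:mom} for all $k\ge0$ with $k\equiv l$. By Lemma \ref{L:moments}, $\Phi=0$ in $\R^n$, contrary to Lemma \ref{L:nonzero}. So for this $\eps$ no $\eps$-local formula holds on $C_c^\infty(B)$. \qed

\section{Proof of Theorem \ref{T:unbounded}}\label{S:unbounded}

Let $x_0=0$, and let $h\ge0$ be the Minkowski functional of $\Omega$. The boundary consists of the points $x=\theta/h(\theta)$ with $h(\theta)>0$, and $\nu_x\cdot x\,dS=h(\theta)^{-n}d\theta$. Put
\[
I_f(\theta,t)=\int_\R|\lambda|^{n-1}\int_{\R^n}f(y)\,e^{i\lambda(t|y|^2/2-\theta\cdot y)}\,dy\,d\lambda .
\]
By non-stationary phase, $I_f$ is smooth on the open set of those $(\theta,t)\in\Sph\times\R$ for which $ty\ne\theta$ on $\supp f$. This set contains all points $(\theta,0)$. If $\supp f\subset\Omega$, it also contains all points $(\theta,h(\theta))$.

For both parities of $n$, the filter in \eqref{E:UBP} acts on $r^{n-2}\M f$ as a constant multiple of the Fourier multiplier $|\lambda|^{n-1}$ in the variable $r^2$. Rescaling $\lambda$ shows that $[\mathcal D_r^{n-1}g](x,|x|)$ is a constant multiple of $h(\theta)^nI_f(\theta,h(\theta))$. Thus the integral in \eqref{E:UBP} converges absolutely, and the formula reads
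\begin{equation}\label{E:polar}
f(0)=c\int_{\{h>0\}}I_f(\theta,h(\theta))\,d\theta ,
\end{equation}
where $c\ne0$ depends only on $n$.

Suppose that \eqref{E:polar} holds on $C_c^\infty(B)$. Given any $f\in C_c^\infty(\R^n)$, apply it to $f(y/\eta)$ with small $\eta>0$. A change of variables gives
\[
f(0)=c\int_{\{h>0\}}I_f(\theta,\eta h(\theta))\,d\theta .
\]
Compare the Taylor coefficients at $\eta=0$ and substitute $\xi=\lambda\theta$. This yields
\[
f(0)=c\int p_0\hat f\,d\xi,\qquad\int p_k\,\Delta^k\hat f\,d\xi=0\quad(k\ge1).
\]
Here $p_k(\xi)=h(\xi)^k+(-h(-\xi))^k$ for $k\ge1$, and $p_0(\xi)$ is the number of positive values among $h(\xi)$ and $h(-\xi)$.

The first identity says that $cp_0=(2\pi)^{-n}$ a.e. It holds when $\Omega$ is a ball, where $p_0=2$. Hence $p_0=2$ a.e.\ for our domain too, and $\sigma_2=h(\xi)h(-\xi)$ is positive a.e. The second identity says that $\Delta^kp_k=0$ in the sense of distributions. So $p_k$ is smooth on $\R^n$, and being homogeneous of degree $k$, it is a polynomial. Thus $\sigma_1=p_1$ is linear, and $\sigma_2=(p_2-p_1^2)/2$ is a nonzero nonnegative quadratic form. Identity \eqref{E:quadric} does not require boundedness, so $\Omega=\{P<0\}$ with $P=\sigma_2+\sigma_1-1$.

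For completeness we recall the converse, proved in \cite{HP} by approximation with ellipsoids. Normalize $P$ as $P=\sigma_2+\sigma_1-1$, with $\sigma_1$ linear and $\sigma_2$ a nonzero nonnegative quadratic form. Then $h=\frac12\big(\sigma_1+\sqrt{\sigma_1^2+4\sigma_2}\big)$ is positive a.e. The ellipsoidal domains $\{P+\eta|x|^2<0\}$ exhaust $\Omega$ as $\eta\to+0$, and their Minkowski functionals converge to $h$ uniformly on $\Sph$. Formula \eqref{E:polar} holds for them and passes to the limit for every $f\in C_c^\infty(\Omega)$. \qed

\section{Concluding remarks}\label{S:remarks}

\begin{itemize}
\item Some restriction on the formulas is necessary in Theorem \ref{T:Main}. For odd $n$ and smooth $\Gamma$, one recovers $f$ from the complete data by solving the wave equation backwards in time; see \cite{FPR}. The formulas of \cite{Kun11} for certain polygons and polyhedra use reflected copies of the data. By Theorem \ref{T:Main}, they cannot be replaced by $\eps$-local ones with small $\eps$.

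\item Except in Lemma \ref{L:nonzero}, we used only that $U^\pm$ are distributions supported in $Z_\eps$. For smooth $\Gamma$, Theorem \ref{T:Main} therefore remains true when $\M f$ and $\tM f$ in \eqref{E:local} are replaced by their normal derivatives in $x$. In Lemma \ref{L:nonzero} one then takes a Neumann eigenfunction with $\lambda>0$ and $\varphi(x_0)\ne0$. Such an eigenfunction exists, since otherwise the eigenfunction expansion would make $f(x_0)$ equal to the mean of $f$ over $\Omega$ for all $f\in C_c^\infty(\Omega)$.

\item Connectedness of $\Gamma$ cannot be dropped. Palamodov \cite{Pal14} constructed exact filtered backprojection formulas for oscillatory algebraic sets, which may consist of several nested ovals. We do not know whether every disconnected closed surface admitting $\eps$-local formulas for all $\eps$ contains such a set. For unbounded surfaces we have treated only formula \eqref{E:UBP}, not general local formulas.
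\end{itemize}

\end{document}
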